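\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ch}{\operatorname{Char}}
\begin{document}

\title{Decomposition of equations of Monge-Amp\`ere type\\ in many independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study functions of $n$ variables whose $k$th differential is a sum of $r$ powers of linear forms,
$$
d^kf=\mu_1\ell_1^k+\dots+\mu_r\ell_r^k .
$$
For $n=2$, $k=2r$ this is the catalecticant equation, which Ferapontov decoupled into $r$ Monge-Amp\`ere equations. Let $N$ be the number of coefficients of $d^kf$. For any $n$ and general directions $\ell_i$, we show that the system decouples into $r$ copies of
$$
{\rm rank}\,(u_{x_ax_b})=1
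$$
if $r\le \frac{k}{k+1}\frac Nn-n(n-1)$. Above $\frac{k}{k+1}\frac Nn$ the first compatibility conditions no longer force decoupling. We prove that it persists, up to finitely many constants, for all $r\le N/n-(n-1)$ when $k$ is large. For $n\ge3$ and large $k$ it fails at $r=\lfloor N/n\rfloor$.
\end{abstract}

\section{Introduction}

The $k$th differential of a function $f(x_1,\dots,x_n)$ is a form of degree $k$ in $v_a=dx_a$, with
$$
N=\binom{n+k-1}{k}
$$
coefficients. For $k\ge5$ a general form requires $\lceil N/n\rceil$ terms to be written as a sum of powers of linear forms \cite{AH}. For smaller $r$ the condition
\begin{equation}
d^kf=\sum_{i=1}^r\mu_i\ell_i^k,\qquad \ell_i=dx_1+\lambda_{i2}\,dx_2+\dots+\lambda_{in}\,dx_n,\qquad \mu_i\ne0,
\label{main}
\end{equation}
is therefore a system of PDEs. It places $d^kf$ on the $r$th secant variety of the Veronese variety, and near a general point of the secant variety the two conditions are equivalent. We work locally, with $n,k\ge2$. A solution of (\ref{main}) consists of smooth complex-valued functions $f,\lambda_{ia},\mu_i$. We call $(\ell_1,\dots,\ell_r)\in(\C^{n-1})^r$ its configuration of directions.

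When $n=2$ and $k=2r$, system (\ref{main}) amounts to the vanishing of one Hankel determinant. Ferapontov \cite{F} showed that it decouples into $r$ copies of $u_{xx}u_{tt}=u_{xt}^2$. The same decoupling occurs in moment closures of kinetic equations \cite{CKM}, again in two independent variables. We know of no earlier result for $n\ge3$, where $r$ can be as large as $k^{n-1}/n!$.

For a field $U$ of forms of degree $k$, put
$$
(\delta U)_{ab}=\partial_a\frac{\partial U}{\partial v_b}-\partial_b\frac{\partial U}{\partial v_a},\qquad \partial_a=\frac{\partial}{\partial x_a}.
$$
By the Poincar\'e lemma, applied $k$ times, $U$ is a $k$th differential if and only if $\delta U=0$. So the compatibility conditions of (\ref{main}) are
\begin{equation}
\Delta_1+\dots+\Delta_r=0,\qquad \Delta_i=\delta(\mu_i\ell_i^k).
\label{comp}
\end{equation}
We call $\Delta_i$ the {\it defects}, and say that a solution {\it decouples} if they all vanish. In that case (sect.~2) there are $r$ solutions $u_1,\dots,u_r$ of the Monge-Amp\`ere system
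\begin{equation}
u_{x_1x_1}u_{x_ax_b}-u_{x_1x_a}u_{x_1x_b}=0,\qquad u_{x_1x_1}\neq0,
\label{MA}
\end{equation}
such that
\begin{equation}
d^kf=\sum_{i=1}^r\frac{(d\,\partial_1u_i)^k}{(\partial_1^2u_i)^{k-1}}.
\label{back}
\end{equation}
Conversely, any $r$ solutions of (\ref{MA}) define a function $f$ by (\ref{back}). For $k=2m$ the $i$th term equals $(d^2u_i)^m/(\partial_1^2u_i)^{m-1}$, as in the B\"acklund-type relation of \cite{F}. Decoupled solutions depend on $nr$ functions of one variable.

\begin{theorem}
In each of the following cases there is a nonempty Zariski open set $\U$ of configurations such that every solution of (\ref{main}) with directions in $\U$ decouples:

{\rm (a)} $2r\le k$, where one may take all configurations of distinct directions;

{\rm (b)} $r\le\frac{k}{k+1}\,\frac Nn-n(n-1)$;

{\rm (c)} $n=3$, $\ r\le\frac{k}{k+1}\,\frac N3=\frac{k(k+2)}6$ and $r\ne2,3,5$.
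\end{theorem}

Part (a) contains the result of \cite{F}. The proof uses (\ref{comp}) at one point at a time. For $r>\frac{k}{k+1}\frac Nn$ no such proof exists, because (\ref{comp}) is then satisfied at a point by $1$-jets with nonzero defects, whatever the directions. Our main result shows that the higher compatibility conditions restore the decomposition almost up to the rank of a general form, apart from finitely many constants.

\begin{theorem}
For each $n\ge3$ there is $k_0(n)$ with the following property. Let $k\ge5$, $r\ge2$, and suppose that
\begin{equation}
r\le\frac Nn-n(n-1),\qquad\text{or that}\qquad k\ge k_0(n)\ \text{ and }\ r\le\frac Nn-(n-1).
\label{range}
\end{equation}
Then there are a nonempty Zariski open set $\U$ of configurations, a constant $D$, and closed algebraic sets $A_s,B_s$ $(s=0,1,2,\dots)$, all of dimension at most $D$, such that the following holds for solutions of (\ref{main}) with directions in $\U$.

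{\rm (a)} At every point, the $s$-jet of $(\Delta_1,\dots,\Delta_r)$ lies in $A_s$.

{\rm (b)} If the $s$-jet of $\ell_i$ at some point is not in $B_s$, then $\Delta_i=0$ near that point.

{\rm (c)} The $s$-jets of $(\lambda,\mu)$ at points where some defect is nonzero lie in an algebraic set of dimension at most $(nr-n+1)(s+1)+D$. The $s$-jets of decoupled solutions form a variety of dimension $nr(s+1)$.
\end{theorem}

The point is that $D$ does not depend on $s$. The defects determine $f$ up to summands $g$ with $d^kg=\mu\ell^k$ (sect.~2), so (a) says that modulo such summands all solutions depend on finitely many constants. By (c), the general solution is given by (\ref{back}). By (b), every solution close to a general decoupled one, in a jet of fixed finite order at one point, decouples near that point.

The range (\ref{range}) is optimal up to an additive constant depending only on $n$.

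\begin{theorem}
Let $n\ge3$, let $k$ be sufficiently large, and let $r=\lfloor N/n\rfloor$. For every nonempty Zariski open set $\U$ there are solutions with directions in $\U$ whose defects depend on an arbitrary function of one variable. In particular, Theorem 2(a) fails.
\end{theorem}

For large $k$ this leaves $n-2$ values of $r$ undecided. We also do not know whether nonzero defects actually occur for general directions in the range (\ref{range}).

\bigskip

{\bf Remark.} The closest analogue of the fourth order equation of \cite{F} has $n=3$, $k=4$. Suppose that the $6\times6$ catalecticant matrix $(f_{x_ax_bx_cx_d})$, with rows $ab$ and columns $cd$, has rank four. Its kernel is a pencil of conics. If the pencil has four distinct base points, the apolarity lemma gives (\ref{main}) with $r=4$, in suitable linear coordinates. All such quadruples of points are projectively equivalent. By Theorem 1(c), the system decouples into four copies of (\ref{MA}).

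\bigskip

Theorem 1 is proved in sect.~2. Theorem 2 is proved in sect.~4, using two geometric facts from sect.~3. The idea is to show that, in the linearized system, the $i$th term has no characteristic direction other than $\ell_i$. By (\ref{comp}) the defects then have no characteristic directions at all. Theorem 3 is proved in sect.~5.

\section{First compatibility conditions}

Consider a single term $\mu\ell^k$, where $\ell=\sum\lambda_av_a$ and $\lambda_1=1$. Put
$$
\alpha_{ac}=\partial_a\lambda_c-\lambda_a\partial_1\lambda_c,\qquad \beta_a=\partial_a\mu-\partial_1(\lambda_a\mu).
$$
These expressions vanish if an index equals $1$. Differentiation gives
$$
\delta(\mu\ell^k)_{ab}=k\ell^{k-1}\big[\lambda_b\beta_a-\lambda_a\beta_b+\mu(\alpha_{ab}-\alpha_{ba})\big]
+k(k-1)\mu\ell^{k-2}\sum_c(\lambda_b\alpha_{ac}-\lambda_a\alpha_{bc})v_c .
$$
Thus all entries of the defect are divisible by $\ell^{k-2}$, and
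\begin{equation}
\delta(\mu\ell^k)_{a1}=k\ell^{k-2}\Big(\beta_a\ell+(k-1)\mu\sum_{c\ge2}\alpha_{ac}v_c\Big).
\label{def}
\end{equation}
The defect vanishes if and only if
\begin{equation}
\partial_a\lambda_c=\lambda_a\partial_1\lambda_c,\qquad \partial_a\mu=\partial_1(\lambda_a\mu),\qquad a,c=2,\dots,n.
\label{hopf}
\end{equation}
These $n(n-1)$ equations do not involve $k$. Taking $k=2$, we see that they are equivalent to $\mu\ell^2=d^2u$ for some function $u$. Then $\mu=\partial_1^2u$ and $\mu\ell=d\,\partial_1u$, which gives (\ref{MA}) and (\ref{back}).

The solutions of (\ref{MA}) are well known, see e.g.\ \cite{BEZ}, sect.~8. In our notation, take analytic germs $m(t),\nu_2(t),\dots,\nu_n(t)$, define $\tau(x)$ near the origin by $\tau=x_1+\sum\nu_a(\tau)x_a$, and put
$$
g=\frac1{(k-1)!}\int_0^{\tau(x)}m(t)\Big(x_1+\sum_{a\ge2}\nu_a(t)x_a-t\Big)^{k-1}dt .
$$
Then $d^kg=\mu\ell^k$ with $\lambda_a=\nu_a(\tau)$ and $\mu=m(\tau)/(1-\sum\nu_a'(\tau)x_a)$. On the $x_1$-axis, $\mu$ and $\lambda_a$ coincide with $m$ and $\nu_a$. Since (\ref{hopf}) expresses all derivatives through derivatives in $x_1$, this is the general analytic solution. The $s$-jets of solutions of (\ref{hopf}) form a variety of dimension $n(s+1)$, and those of $\ell$ alone a variety of dimension $(n-1)(s+1)$.

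\bigskip

{\bf Remark.} A term with zero defect can be removed by subtracting a function $g$ from $f$. For $k\ge4$, a nonzero defect determines $\ell$, as its only linear factor of multiplicity at least $k-2$. It then determines $\mu\ell^k$ up to a multiple of $\ell^k$ which is a $k$th differential. This is the sense in which the defects determine $f$.

\bigskip

Let $S^j$ be the space of forms of degree $j$ in $v_1,\dots,v_n$. The tangent and second osculating spaces of the Veronese variety at $\ell^k$ are
$$
T_\ell=\ell^{k-1}S^1,\qquad O_\ell=\ell^{k-2}S^2 .
$$
Identify the dual of $S^k$ with the forms of degree $k$ on $S^1$. Then $T_\ell$ and $O_\ell$ annihilate exactly the forms with a double and a triple point at $\ell$, respectively. So a sum of such spaces is direct if and only if the corresponding multiple points impose independent conditions. We shall use three results on general points of $P^{n-1}$.
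\begin{enumerate}
\item[(I1)] If $k\ge5$ and $ns\le N$, then $s$ double points impose independent conditions in degree $k$. For $n=3$ and $s\ne2,5$ the restriction $k\ge5$ can be dropped \cite{AH}.
\item[(I2)] For $k\ge k_0(n)$, points of multiplicity at most three impose independent conditions in degree $k$ whenever the number of conditions is at most $N$ (\cite{AH2}, Theorem 1.1).
\item[(I3)] If $I$ is the ideal of $r\ne2,3,5$ double points of $P^2$, then multiplication by linear forms, $I_k^{\oplus3}\to I_{k+1}$, has maximal rank for every $k$ \cite{Ida}.
\end{enumerate}

We also need the stationarity lemma of Blomenhofer and Casarotti \cite{BC}, which builds on \cite{Ad,Ne}. We include their argument in the form required here.

\begin{lemma}
Let $L$ be an irreducible $GL_n$-module and let $E_\ell\subset L$, $\ell\in P^{n-1}$, be an equivariant algebraic family of subspaces of dimension $p$. Fix a subspace $W\subset L$, and let $w_s$ be the dimension of $W\cap(E_{\ell_1}+\dots+E_{\ell_s})$ for general $\ell_i$. If $w_s>0$ and $sp<\dim L$, then $w_{s+1}>w_s$.
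\end{lemma}

{\bf Proof.} Suppose that $w_{s+1}=w_s$. Then replacing one of $s$ general directions by another general direction does not change the intersection with $W$. After $s$ replacements we find a fixed nonzero vector which lies in $E_{\ell_1}+\dots+E_{\ell_s}$ for general $\ell_i$. The vectors with this property form a submodule, which must be $L$. Hence $sp\ge\dim L$. $\square$

\bigskip

For $\xi=\sum\xi_av_a$, the symbol of $\delta$ is
$$
\sigma_\xi(P)_{ab}=\xi_a\frac{\partial P}{\partial v_b}-\xi_b\frac{\partial P}{\partial v_a},\qquad P\in S^k .
$$
If $\xi\ne0$, its kernel is spanned by $\xi^k$. The map $\sigma:\xi\otimes P\mapsto\sigma_\xi(P)$ on $S^1\otimes S^k$ is $GL_n$-equivariant, and its kernel consists of the gradients $\sum v_a\otimes\partial G/\partial v_a$ of forms $G\in S^{k+1}$. By Pieri's rule its image $L$ is irreducible, and
$$
\dim L=nN-\binom{n+k}{k+1}=\frac{k(n-1)}{k+1}\,N .
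$$
The possible values of a defect at a point form the space $E_\ell=\sigma(S^1\otimes T_\ell)$. By the formulae above, it has dimension
$$
e=n(n-1).
$$
If $r>\dim L/e=\frac k{k+1}\frac Nn$, the spaces $E_{\ell_1},\dots,E_{\ell_r}$ are always dependent. This is the limitation mentioned in the introduction.

\bigskip

{\bf Proof of Theorem 1.} By (\ref{comp}), it suffices to show that $E_{\ell_1},\dots,E_{\ell_r}$ are independent.

(a) The entries of an element of $E_{\ell_i}$ lie in $\ell_i^{k-2}S^1$. Any $r$ distinct double points impose independent conditions in degree $k-1\ge2r-1$. Indeed, a product of $r-1$ squares of linear forms can be made singular at all the points but one and nonzero there, and a further factor prescribes the $1$-jet at that point. So the spaces $\ell_i^{k-2}S^1$ are independent.

(b) Apply Lemma 1 with $W=E_\ell$ for a fixed $\ell$. We have $(r+e)e\le\dim L$. If $w_{r-1}>0$, then $w_{r-1+e}>e=\dim W$, which is impossible. So $w_{r-1}=0$. Since $GL_n$ is transitive on directions, $r$ general spaces are independent.

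(c) Let $I$ be the ideal of the double points $\ell_i$. By (I1) the sum of the $T_{\ell_i}$ is direct, and
$$
3\dim I_k-\dim I_{k+1}=k(k+2)-6r\ge0 .
$$
By (I3), $I_k$ generates $I_{k+1}$. Suppose that $\sum_i\sigma(\sum_av_a\otimes P_{ia})=0$ with $P_{ia}\in T_{\ell_i}$. Then $\sum_iP_{ia}=\partial G/\partial v_a$ for some $G\in S^{k+1}$. The derivatives of $G$ annihilate $I_k$, so $G$ annihilates $I_{k+1}$. Hence $G=\sum G_i$ with $G_i\in\ell_i^kS^1$. Directness gives $P_{ia}=\partial G_i/\partial v_a$, so each term of the relation is zero. $\square$

\section{Tangent spaces of secant varieties}

In this section and the next we assume the hypotheses of Theorem 2, with $k_0(n)$ taken from (I2). Write $T_i=T_{\ell_i}$, $O_i=O_{\ell_i}$ and $T=T_1+\dots+T_r$.

\begin{lemma}
For a general configuration the sum $O_1+O_2+T_3+\dots+T_r$ is direct.
\end{lemma}

{\bf Proof.} The dimensions of the summands add up to $n(r+n-1)$. In the second case of (\ref{range}) this is at most $N$, and (I2) applies.

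In the first case fix $\ell_1\ne\ell_2$. All such pairs are projectively equivalent. The sum $W=O_1+O_2$ is direct because $2(k-2)>k$, so $T_1+T_2$ has codimension $e$ in $W$. Apply Lemma 1 to the family $T_\ell\subset S^k$. If $w_{r-2}>0$, then $w_{r-2+e}>e$, so a sum of $r-2+e$ general tangent spaces meets $T_1+T_2$ nontrivially. This contradicts (I1), since $n(r+e)\le N$. Thus $w_{r-2}=0$. Finally, $T_3,\dots,T_r$ are independent by (I1). $\square$

\begin{lemma}
There is a nonzero polynomial $\Theta(\lambda)$ such that on $\U=\{\Theta\ne0\}$ the sum $T$ is direct and

{\rm (i)} if $y^k\in T$ for a linear form $y\ne0$, then $y$ is proportional to some $\ell_i$;

{\rm (ii)} for every $i$ and every linear form $\eta$,
$$
\big(O_i+\C\,\ell_i^{k-3}\eta^3\big)\cap\sum_{j\ne i}T_j=0 .
$$
\end{lemma}

{\bf Proof.} Restrict to the Zariski open set where the sum in Lemma 2 is direct for all orderings of the directions. The configurations violating (i) or (ii) form a constructible set. If it is Zariski dense, then by generic smoothness the offending $y$ or $\eta$ can be chosen holomorphically on a small open set of configurations. We rule this out by differentiation, as in Terracini's lemma. Note that the derivative of a varying element of $T_i$ lies in $O_i$, and lies in $T_i$ if $\ell_i$ is fixed.

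(i) Write $y^k=\sum P_j$ with holomorphic $P_j\in T_j$, and normalize one coordinate of $y$ to be $1$. Since $y$ is not proportional to any $\ell_j$, at least two of the $P_j$ are nonzero. After shrinking and renumbering, $P_1$ and $P_2$ vanish nowhere. Fix $\ell_3,\dots,\ell_r$. The map $(\ell_1,\ell_2)\mapsto y$ goes from dimension $2n-2$ to dimension $n-1$, so it is constant along some nonconstant arc. Along this arc $\sum P_j'=0$, and Lemma 2 gives $P_1'=P_2'=0$. But $\ell_1$ and $\ell_2$ divide the constant nonzero forms $P_1$ and $P_2$, so they are constant too. This is a contradiction.

(ii) Let $i=1$. Since $O_1\cap\sum_{j\ge2}T_j=0$, a violation can be written as
$$
\ell_1^{k-3}\eta^3+P_1=P_2+\dots+P_r,\qquad P_1\in O_1,\quad P_j\in T_j\ \ (j\ge2),
$$
where $\eta$ is a form in $v_2,\dots,v_n$ with one coordinate equal to $1$. The left side is nonzero, so we may assume that $P_2$ vanishes nowhere. Fix all directions except $\ell_2$. The map $\ell_2\mapsto\eta$ goes from dimension $n-1$ to dimension $n-2$, so it is constant along a nonconstant arc. Lemma 2 again gives $P_2'=0$, so $\ell_2$ is constant along the arc, a contradiction. $\square$

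\bigskip

Lemma 3 asserts that certain systems of polynomial equations and inequations have no complex solutions. By the Nullstellensatz it remains true, with the same $\Theta$, over every field containing $\C$.

\section{Higher compatibility conditions}

Let $R$ be the ring of polynomials over $\C$ in $\lambda_{ia}$, $\mu_i$ and all their derivatives. The coefficients of (\ref{comp}) generate a differential ideal. By the Ritt--Raudenbush theorem \cite{Kol}, its radical is an intersection of finitely many prime differential ideals. We call {\it components} those which do not contain $\Theta\mu_1\cdots\mu_r$. Evaluating the derivatives of a solution with directions in $\U$ at a point gives a homomorphism $R\to\C$. Its kernel is prime, so it contains a component.

\begin{proposition}
Let $\mathfrak p$ be a component and let $K$ be the field of fractions of $R/\mathfrak p$. The coefficients of $\Delta_1,\dots,\Delta_r$ and all their derivatives generate a subfield of $K$ of finite transcendence degree over $\C$.
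\end{proposition}

We first recall the tools. Let $\Omega$ be the space of K\"ahler differentials of $K$ over $\C$, and denote the differential of $h\in K$ by $\dot h$. The transcendence degree of the field generated by a family of elements of $K$ equals the dimension over $K$ of the span of their differentials. The space $\Omega$ is a left module over the ring of differential operators $\D=K[\partial_1,\dots,\partial_n]$, and the dot commutes with each $\partial_a$ \cite{J}. This module is generated by $\dot\lambda_{ia}$ and $\dot\mu_i$. It is the linearization of our system at the generic point of the component.

The ring $\D$ is Noetherian, with associated graded ring $K[\xi_1,\dots,\xi_n]$. A finitely generated $\D$-module $M$ has a characteristic variety $\Ch M\subset P^{n-1}(\bar K)$, where $\bar K$ is the algebraic closure. It is the zero set of the annihilator of ${\rm gr}\,M$ for any good filtration. We use the following standard properties, see \cite{HTT}, Appendix D.
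\begin{enumerate}
\item[(C1)] If $M'\subset M$, then $\Ch M'\subset\Ch M$. For submodules $M',M''$ one has $\Ch(M'+M'')=\Ch M'\cup\Ch M''$.
\item[(C2)] $\Ch M$ is empty if and only if $\dim_KM<\infty$.
\item[(C3)] If generators of $M$ satisfy a homogeneous linear first order system whose symbol is injective at $\xi$, then $\xi\notin\Ch M$.
\item[(C4)] The radical of the annihilator of ${\rm gr}\,M$ is closed under the Poisson bracket (Gabber \cite{G}).
\end{enumerate}

{\bf Proof of Proposition 1.} Forms now have coefficients in $K$ or $\bar K$, and Lemma 3 applies because $\Theta\ne0$ in $K$. Let $M_i\subset\Omega$ be the submodule generated by $\dot\mu_i,\dot\lambda_{i2},\dots,\dot\lambda_{in}$. For $U_i=\mu_i\ell_i^k$ we have
$$
\dot U_i=\ell_i^k\,\dot\mu_i+k\mu_i\sum_{c\ge2}\ell_i^{k-1}v_c\,\dot\lambda_{ic}.
$$
So the generators of $M_i$ are the coordinates of $\dot U_i\in T_i\otimes_K\Omega$ in a basis of $T_i$.

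\medskip

{\it Step 1: $\Ch\Omega\subset\{\ell_1,\dots,\ell_r\}$.} Since $T$ is a direct sum, the generators of $\Omega$ are the coordinates of $\sum\dot U_i$ in a basis of $T$. They satisfy the first order system $\delta(\sum\dot U_i)=0$. Its symbol is the restriction of $\sigma_\xi$ to $T$, which is injective unless $\xi^k\in T$. Now use Lemma 3(i) and (C3).

\medskip

{\it Step 2: $\ell_i\notin\Ch M_j$ for $j\ne i$.} We may take $i=1$. Write $\ell,\mu,\lambda_a,\alpha_{ac}$ for the quantities of the first term, and put
$$
M'=M_2+\dots+M_r,\qquad T'=T_2+\dots+T_r .
$$
We show that $\ell\notin\Ch M'$. By (C1) we may assume that $\ell\in\Ch\Omega$.

In that case $\alpha$ is symmetric. To see this, let $p_a=\xi_a-\lambda_a\xi_1$, and choose a form $h\in K[\xi]$ vanishing at $\ell_2,\dots,\ell_r$ but not at $\ell$. By Step 1 the products $hp_a$ vanish on $\Ch\Omega$. By (C4), so do their brackets. At $\xi=\ell$ we have
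$$
\{hp_a,hp_b\}=h^2\{p_a,p_b\}=h^2(\alpha_{ba}-\alpha_{ab})\,\xi_1,
$$
whence $\alpha_{ab}=\alpha_{ba}$.

Next we find a closed system for the generators of $M'$. Write $\Delta_1=\ell^{k-2}\Gamma$, where $\Gamma$ is a skew matrix of linear forms. Let $F$ be the $K$-vector space of all matrices
$$
\ell^{k-3}\eta\,\Gamma+\ell^{k-2}\Gamma',
$$
where $\eta$ is any linear form in $v_2,\dots,v_n$ and $\Gamma'$ is any skew matrix of linear forms. Then
$$
\dot\Delta_1=(k-2)\ell^{k-3}\dot\ell\,\Gamma+\ell^{k-2}\dot\Gamma\ \in\ F\otimes_K\Omega,
$$
and (\ref{comp}) gives
\begin{equation}
\delta(\dot U_2+\dots+\dot U_r)\equiv0\pmod{F\otimes_K\Omega}.
\label{closed}
\end{equation}
This is a first order system for the generators of $M'$ alone. Its symbol sends $P\in T'$ to $\sigma_\xi(P)$ modulo $F$. We claim that it is injective at $\xi=\ell$.

Let $P\in T'$ and $\sigma_\ell(P)=\ell^{k-3}\eta\,\Gamma+\ell^{k-2}\Gamma'$. Use $\ell,v_2,\dots,v_n$ as coordinates, and expand
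$$
P=\sum_{j=0}^k\ell^{k-j}H_j(v_2,\dots,v_n),\qquad\deg H_j=j .
$$
In these coordinates $\sigma_\ell(P)_{a1}=-\partial P/\partial v_a$ for $a\ge2$. Comparing powers of $\ell$, we get $H_j=0$ for $j\ge4$. By (\ref{def}) and the symmetry of $\alpha$, the coefficient of $\ell^{k-3}$ gives
$$
\frac{\partial H_3}{\partial v_a}=\eta\,\frac{\partial Q}{\partial v_a},\qquad Q=-\frac{k(k-1)}2\,\mu\sum_{b,c\ge2}\alpha_{bc}v_bv_c .
$$
If $\eta=0$, then $H_3=0$. Otherwise equality of the mixed derivatives of $H_3$ shows that the gradient of $Q$ is parallel to that of $\eta$. Then $Q$ is a multiple of $\eta^2$, and $H_3$ is a multiple of $\eta^3$. In both cases
$$
P\in\big(O_1+\bar K\,\ell^{k-3}\eta^3\big)\cap T',
$$
so $P=0$ by Lemma 3(ii). Applying (C3) to (\ref{closed}) gives $\ell\notin\Ch M'$.

\medskip

{\it Step 3.} Steps 1 and 2 give $\Ch M_i\subset\{\ell_i\}$ for every $i$. The coefficients of $\dot\Delta_i$ lie in $M_i$. By (\ref{comp}) they also lie in $\sum_{j\ne i}M_j$. So the characteristic variety of the submodule they generate is contained in
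$$
\{\ell_i\}\cap\{\ell_j:\ j\ne i\}=\emptyset .
$$
By (C2) this submodule has finite dimension over $K$. It contains the differentials of all derivatives of the coefficients of $\Delta_i$, and the proposition follows. $\square$

\bigskip

{\bf Proof of Theorem 2.} For each component let $K_0$ be the algebraic closure in $K$ of the subfield of Proposition 1. It is closed under the derivations $\partial_a$. Let $D$ be the largest transcendence degree of these finitely many fields.

(a) For each component, take the variety defined by all polynomial relations over $\C$ which hold in $K$ among the derivatives of order at most $s$ of the coefficients of the defects. Its dimension is at most $D$. Let $A_s$ be the union of these varieties. The derivatives of a solution at any point annihilate some component, so the $s$-jet of its defects lies in $A_s$.

(b) If $\Delta_i\ne0$ in $K$, then $\ell_i$ divides a nonzero form with coefficients in $K_0$. Hence all $\lambda_{ia}$ and their derivatives lie in $K_0$. The relations among those of order at most $s$ define a variety of dimension at most $D$. Let $B_s$ be the union of these varieties over all components and all $i$ with $\Delta_i\ne0$ in $K$.

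Suppose that the $s$-jet of $\ell_i$ at some point is outside the closed set $B_s$. The same is then true at all nearby points. At each of them, any component annihilated by the solution must contain the coefficients of $\Delta_i$. So $\Delta_i$ vanishes there.

(c) Consider a component on which some defect is nonzero. If $\Delta_i=0$ in $K$, then (\ref{hopf}) expresses the $s$-jet of the $i$th term through $n(s+1)$ quantities. If $\Delta_i\ne0$, then the $\lambda_a$ of this term lie in $K_0$. So do its $\beta_a$, since $k\beta_a$ is the coefficient of $v_1^{k-1}$ in (\ref{def}). The equations $\partial_a\mu=\partial_1(\lambda_a\mu)+\beta_a$ then express its $s$-jet over $K_0$ through $\mu,\partial_1\mu,\dots,\partial_1^s\mu$. The full $s$-jet therefore has transcendence degree at most $D+(n(r-1)+1)(s+1)$. Decoupled solutions were counted in sect.~2. $\square$

\section{Simple waves}

For $r=\lfloor N/n\rfloor$ system (\ref{main}) has characteristic directions other than the $\ell_i$. The classical construction of simple waves along such a direction gives solutions which do not decouple.

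\bigskip

{\bf Proof of Theorem 3.} By (I1), for a general configuration $T$ is a direct sum of codimension $c=N-nr\le n-1$. The condition $y^k\in T$ consists of $c$ equations of degree $k$ for $y\in P^{n-1}$.

Suppose that for a general configuration its only solutions are $\ell_1,\dots,\ell_r$. Then $c=n-1$, and by B\'ezout's theorem their multiplicities add up to $k^{n-1}$. By semicontinuity each multiplicity is constant on a Zariski open set, and by symmetry these constants are equal. So $r$ divides $k^{n-1}$. However, for $n\ge3$,
$$
r=\frac{N-n+1}n=\frac{k^{n-1}}{n!}\Big(1+\frac{n(n-1)}{2k}+O(k^{-2})\Big),
$$
so that $n!-1<k^{n-1}/r<n!$ for large $k$. This is a contradiction.

The configurations with an additional solution $y$ are therefore Zariski dense. As in Lemma 3, on a small open subset of $\U$ we can choose holomorphically
$$
y^k=P_1+\dots+P_r,\qquad P_i\in T_i,
$$
with $y\ne0$ not proportional to any $\ell_i$. Since $\mu_i\ne0$, the equations
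$$
\frac d{dt}(\mu_i\ell_i^k)=P_i,\qquad i=1,\dots,r,
$$
form a holomorphic system of ODEs for $\lambda_{ia}(t),\mu_i(t)$. Fix a solution near $t=0$, and let $y(t)=\sum y_a(t)v_a$ be the corresponding form.

Take any holomorphic germ $h$ with $h(0)=0$ and $h'(0)\ne0$, and define $t(x)$ near the origin by
$$
\sum y_a(t)\,x_a=h(t).
$$
Then $dt=\rho\,y$, where $\rho=1/(h'(t)-\sum y_a'(t)x_a)$. After the substitution $t=t(x)$,
$$
\Delta_i=\rho\,\sigma_y(P_i),\qquad \sum_i\Delta_i=\rho\,\sigma_y(y^k)=0 .
$$
Thus we obtain a solution of (\ref{main}) with directions in $\U$.

Choose $i$ with $P_i\ne0$ at $t=0$. The form $P_i$ is divisible by $\ell_i$, so it is not a multiple of $y^k$, and $\sigma_y(P_i)\ne0$. Choose $a$ with $y_a(0)\ne0$ and restrict to the $x_a$-axis. As $h$ varies, $t(x_a)$ runs through all holomorphic germs with $t(0)=0$ and $t'(0)\ne0$. On this axis $\rho=t'/y_a(t)$. So some coefficient of $\Delta_i$ equals $b(t)\,t'$, where $b$ does not depend on $h$ and $b(0)\ne0$. By solving an ODE for $t$, we can make this coefficient equal to any germ not vanishing at the origin. The $s$-jets of the defects therefore lie in no algebraic set of dimension less than $s+1$. $\square$

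\begin{thebibliography}{99}

\bibitem{Ad} B. {\AA}dlandsvik, Varieties with an extremal number of degenerate higher secant varieties, J. Reine Angew. Math. {\bf 392} (1988) 16--26.

\bibitem{AH} J. Alexander and A. Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. {\bf 4} (1995) 201--222.

\bibitem{AH2} J. Alexander and A. Hirschowitz, An asymptotic vanishing theorem for generic unions of multiple points, Invent. Math. {\bf 140} (2000) 303--325; arXiv:alg-geom/9703037.

\bibitem{BEZ} M.S. Baouendi, P. Ebenfelt and D. Zaitsev, A Cauchy-Kowalevsky theorem for overdetermined systems of nonlinear partial differential equations and geometric applications, arXiv:0811.1255.

\bibitem{BC} A.T. Blomenhofer and A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\bibitem{CKM} C. Chalons, D. Kah and M. Massot, Beyond pressureless gas dynamics: quadrature-based velocity moment models, arXiv:1011.2974.

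\bibitem{F} E.V. Ferapontov, Decomposition of higher order equations of Monge-Amp\`ere type, Lett. Math. Phys. {\bf 62} (2002) 193--198; arXiv:nlin/0205056.

\bibitem{G} O. Gabber, The integrability of the characteristic variety, Amer. J. Math. {\bf 103} (1981) 445--468.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, $D$-modules, perverse sheaves, and representation theory, Birkh\"auser, 2008.

\bibitem{Ida} M. Id\`a, The minimal free resolution for the first infinitesimal neighborhoods of $n$ general points in the plane, J. Algebra {\bf 216} (1999) 741--753.

\bibitem{J} J. Johnson, K\"ahler differentials and differential algebra, Ann. of Math. {\bf 89} (1969) 92--98.

\bibitem{Kol} E.R. Kolchin, Differential algebra and algebraic groups, Academic Press, 1973.

\bibitem{Ne} G. Nenashev, A note on Fr\"oberg's conjecture for forms of equal degrees, C. R. Math. Acad. Sci. Paris {\bf 355} (2017) 272--276.

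\end{thebibliography}

\end{document}
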